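\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\MHG}{\mathfrak{M}_H(G)}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
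\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The functional equation of Selmer groups]{A short proof of the functional equation of Selmer groups over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jha and Ochiai gave a functional equation relating the dual Selmer groups of a $p$-adic representation and of its Tate dual over a $p$-adic Lie extension. We derive it from Poitou--Tate duality for finite modules, by taking the Euler characteristic of one spectral sequence. No control theorem, twisting lemma, Cassels--Tate pairing or vanishing of higher extension groups is used, and most of the hypotheses disappear. Our error term is the one that appears in the work of Z\'abr\'adi and in the false Tate examples of Jha and Ochiai. It can differ from the term in their general definition. We determine exactly when the equation holds with the latter, and we show by an example that it can fail.
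\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Throughout, $p$ is a prime, $K$ is a number field, and $\cO$ is the ring of integers of a finite extension $\cK$ of $\Q_p$. Let $K_\infty/K$ be a $p$-adic Lie extension containing the cyclotomic $\Z_p$-extension $K_\cyc$. Put
\[
G=\Gal(K_\infty/K),\quad H=\Gal(K_\infty/K_\cyc),\quad \Gamma=G/H,\quad \La=\cO[[G]].
\]
The category $\MHG$ of \cite{cfksv} consists of the finitely generated $\La$-modules whose quotient by their $p$-power torsion is finitely generated over $\cO[[H]]$.

Let $T$ be a stable $\cO$-lattice in a representation $V$ of $G_K$ over $\cK$, and set
\[
A=V/T,\qquad T'=T^*(1),\qquad B=A^*(1)=T'\otimes\cK/\cO .
\]
We write $X_A$ and $X_B$ for the Pontryagin duals of the Greenberg Selmer groups of $A$ and $B$ over $K_\infty$.

For each finite prime $v$ of $K$, choose a prime of $\overline K$ above it, with restriction $w$ to $K_\infty$. Let $D_v\supset I_v$ and $D_w\supset I_w$ be the decomposition and inertia groups in $G_K$ and $G_{K_\infty}$, and let $G_v=D_v/D_w\subset G$. Let $P$ be the set of $v\nmid p$ for which $I_v$ has infinite image in $G$. The error terms are
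\begin{equation}\label{eq:E}
\cE=\bigoplus_{v\in P}\Ind_{G_v}^G\,(A^{D_w})^\vee,\qquad
t(V)=\sum_{v\text{ real}}\operatorname{tr}(c_v\mid V),
\end{equation}
where $c_v$ is a complex conjugation at $v$.

\begin{theorem}[{\bf Algebraic Functional Equation}]\label{thm:main}
Assume {\rm(K)}, {\rm(G)} and {\rm(Fil)} of Definition \ref{def:setting}, and one of {\rm(A)} and {\rm(Van)}. If $X_A$ and $X_B$ lie in $\MHG$, then
\[
[X_A]+[\cE]=[X_B^\iota]+t(V)\,[\La/2\La]\qquad\text{in }K_0(\MHG).
\]
In particular $[X_A]+[\cE]=[X_B^\iota]$ if $p$ is odd or $K$ is totally imaginary.
\end{theorem}

This is the functional equation of Jha and Ochiai \cite[Theorem 0.3]{jo}. They impose four hypotheses (1)--(4). We keep only the alternative ``(A) or (Van)'', which is a part of their (3).

The error term needs some care. For an open subgroup $U\subset G$ with fixed field $K_U$, and a prime $u$ of $K_U$ above $P$, they put
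\[
E_{U,u}=\Ker\bigl[H^1(I_u,B)^{D_u}\to H^1(I_w,B)^{D_w}\bigr],\qquad
E_1=\varprojlim_U\bigoplus_u E_{U,u}.
\]
Here $w\mid u$, and the limit is taken along corestriction. Their equation reads
\begin{equation}\label{eq:JO}
[X_A]+[E_1]=[X_B^\iota].
\end{equation}
For elliptic curves and modular forms over a false Tate extension, they evaluate $E_1$ as a sum of modules $\Ind_{G_v}^GT(-1)$, which is the value of $\cE$ in Example \ref{ex:tate}. With the definition as printed, however, $E_1$ is only a quotient of $\cE$. The next theorem settles the printed equation in every case.

\begin{theorem}[{\bf Comparison of the error terms}]\label{thm:compare}
Keep the hypotheses of Theorem \ref{thm:main}. Assume that $E_1$ has no non-zero divisible subgroup; this holds whenever the class $[E_1]$ is defined. Then $E_1$ is a quotient of $\cE$, and \eqref{eq:JO} holds if and only if both of the following are true.
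\begin{enumerate}
\item[(i)] For every $v\in P$, the group $I_v$ acts on $V^{D_w}$ through a finite quotient.
\item[(ii)] Either $p$ is odd or $t(V)=0$.
\end{enumerate}
\end{theorem}

Thus we prove \cite[Theorem 0.3]{jo} as printed in all cases where its conclusion is true, and we supply the missing terms in the others. The correction cannot be avoided: Appendix \ref{app} gives an example that satisfies (1)--(4) and violates (i).

\begin{rem}[Historical comments]
Over $K_\cyc$ the functional equation goes back to Greenberg \cite{gr} and Perrin-Riou \cite{pr}. Z\'abr\'adi \cite{z1,z2} and Backhausz--Z\'abr\'adi \cite{bz} treated elliptic curves over non-commutative towers, and found the term $\cE$ in that case. Hao and Lim \cite{hl} have recently treated big Galois representations over commutative towers.

The use of Selmer complexes for such questions is due to Nekov\'a\v r \cite{nek}. The closest work to ours is that of Fukaya and Kato \cite[\S4]{fk}. They have a duality for Selmer complexes over non-commutative rings, and they compare these complexes with Selmer groups under further conditions. See also Lim--Sharifi \cite{ls}. Proposition \ref{prop:ss} is a form of this duality, modelled on a spectral sequence of Jannsen \cite{ja2}, and we prove it directly. Parts (a) and (c) of Lemma \ref{lem:zero} come from \cite[\S2]{bz}, and criteria like part (b) occur in \cite[\S4.3]{fk}. Our contribution is the short passage from the complexes to Greenberg's groups, with no hypothesis at $p$, together with Theorem \ref{thm:compare} and the example.
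\end{rem}

\begin{rem}[Technical comments]
The proof in \cite{jo} constructs a map from $X_A^\iota$ to $\Ext^1_\La(X_B,\La)$. This takes a twisting lemma, Flach's pairing, a comparison of Bloch--Kato and Greenberg Selmer groups, and a control theorem. One must then show that the higher $\Ext$ groups have trivial class.

Two observations let us omit all of this. First, $[X_B^\iota]$ is the alternating sum of \emph{all} the $\Ext$ groups, and a spectral sequence computes such a sum without isolating any term. Second, at a prime above $p$, the Selmer complex exceeds the strict Selmer group by a local $H^0$, while Greenberg's group exceeds it by an unramified $H^1$. These two always have the same class.

We neither use nor reprove the control theorem \cite[Theorem 0.1]{jo}, which in any case needs a restriction on the twisting character $\rho$. Indeed, take $p$ odd, $K=\Q(\mu_p)$, $K_\infty=K_\cyc$, $V=\Q_p(1)$ and $\rho=\chi^{-1}$, where $\chi$ is the cyclotomic character. The kernel in its part (1)(b) is then the infinite group $\Hom(U,\Q_p/\Z_p)$.
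\end{rem}

\noindent{\bf Outline of the paper:}
Section \ref{s1} lists the hypotheses. Section \ref{s2} computes the local classes, and Section \ref{s3} constructs the spectral sequence. Theorem \ref{thm:main} is proved in Section \ref{s4}. Section \ref{s5} and Appendix \ref{app} concern only the term $E_1$, and the proof of Theorem \ref{thm:main} does not depend on them.

\medskip
\noindent{\bf Notation:}
Modules are left modules, and unmarked tensor products are over $\cO$. We write $L^*=\Hom_\cO(L,\cO)$, and $M^\vee$ for the module of continuous $\cO$-linear maps $M\to\cK/\cO$. Both carry the contragredient action. For a discrete module $N$ with $N^\vee\in\MHG$ we put $\cl{N}=[N^\vee]$. For a closed subgroup $\cG\subset G$ we write $\Ind=\Ind_\cG^G=\La\otimes_{\cO[[\cG]]}(-)$. For an $\cO[[\cG]]$-module $M$ we put
\[
a^i(M)=\Ext^i_{\cO[[\cG]]}(M,\cO[[\cG]]),
\]
made into a left module by means of $g\mapsto g^{-1}$.

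\section{Setting}\label{s1}

\begin{defn}\label{def:setting}
We use the following conditions.
\begin{enumerate}
\item[(K)] $G$ is a compact $p$-adic Lie group with no element of order $p$, and $K_\infty/K$ is unramified at almost all primes.
\item[(G)] $K_\infty$ contains $K_\cyc$.
\item[(Fil)] $V$ is unramified at almost all primes, and a $D_v$-stable subspace $F_v^+V$ is given for each $v\mid p$.
\item[(A)] $A^{G_{K_\infty}}$ and $B^{G_{K_\infty}}$ are finite.
\item[(Van)] The trivial module $\cO$ has class zero in $K_0(\MHG)$.
\end{enumerate}
\end{defn}

We always assume (K), (G) and (Fil). Put $F_v^+T=T\cap F_v^+V$, and let $F_v^+T'$ be its annihilator. These define $F_v^+A$ and $F_v^+B$. The setting is symmetric in $A$ and $B$.

Let $\Sigma$ be a finite set of finite primes containing those above $p$ and those ramified in $V$ or in $K_\infty$. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$ and $\infty$. Sums over finite primes are taken over $\Sigma$. Put $A_v^-=A/F_v^+A$ if $v\mid p$, and $A_v^-=A$ otherwise.

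\begin{defn}
For $K\subset L\subset K_\infty$, the Greenberg Selmer group $\Sel_A(L)$ consists of the classes in $H^1(K_\Sigma/L,A)$ that vanish in $H^1(I_u,A_v^-)$ for all $v\in\Sigma$ and all primes $u\mid v$ of $L$. We put $X_A=\Sel_A(K_\infty)^\vee$.
\end{defn}

\begin{rem}
The hypotheses of \cite[Theorem 0.3]{jo} imply those of Theorems \ref{thm:main} and \ref{thm:compare}. Their Panchishkin condition (Pan) gives (Fil), and their hypothesis (3) includes (A) or (Van). By their (1) and (2), $E_1$ maps to a pro-$p$ group with a kernel that is finitely generated over $\Z_p$, so it has no non-zero divisible subgroup.

Condition (A) is printed in \cite{jo} with $A^*$ in place of $A^*(1)$. We state it as it is used in the proof of \cite[Proposition 4.7]{jo}. The two forms agree when $\mu_{2p}\subset K_\infty$.
\end{rem}

We use three standard facts about Iwasawa algebras.
\begin{enumerate}
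\item[(F1)] $\La$ is noetherian of finite global dimension. The objects of $\MHG$ are the finitely generated $S^*$-torsion modules, for a certain two-sided Ore set $S^*$ of non-zero-divisors \cite[\S\S2--3]{cfksv}. So $\MHG$ is closed under subquotients, extensions and the functors $a^i$, and $a^0$ vanishes on it.
\item[(F2)] $\La$ is flat over $\cO[[\cG]]$. So $\Ind$ is exact, and it commutes with $a^i$ on finitely generated modules.
\item[(F3)] Let $L$ be an $\cO[[\cG]]$-module that is free of finite rank over $\cO$, and let $d=\dim\cG$. Then $a^i(L)=0$ for $i\ne d$, and $a^d(L)\cong L^*\otimes\det(\mathrm{Ad})^{-1}$. This is Poincar\'e duality for $\cG$; see \cite[V.2.5.8]{laz} and \cite[\S2]{ja1}.
\end{enumerate}

By (F1), the formula
\begin{equation}\label{eq:iota}
[M^\iota]=[M]^\iota=\sum_i(-1)^{i+1}[a^i(M)]
\end{equation}
defines an additive map on $K_0(\MHG)$. This is the meaning of $[M^\iota]$ in \cite{bz,jo}. There $M^\iota$ is the right module with $mg=g^{-1}m$, and the classes of right and left modules are identified through $K_1(\La_{S^*})$. To compare the two descriptions, it is enough to consider the cokernel of a square matrix over $\La$ that is invertible over $\La_{S^*}$, since such modules generate $K_0$ by \cite[Proposition 3.4]{cfksv}. For these only $\Ext^1$ is non-zero, and it is the cokernel of the same matrix acting on the other side.

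\section{Classes of the local terms}\label{s2}

\begin{lemma}\label{lem:zero}
Let $\cG$ be $G$ or one of the groups $G_v$. Let $L$ be an $\cO[[\cG]]$-module that is finitely generated over $\cO$. Then $\Ind L$ lies in $\MHG$, and its class depends only on the composition factors of $L\otimes\cK$. The class is zero in each of the following cases.
\begin{enumerate}
\item[(a)] $L$ is finite.
\item[(b)] $\cG$ has a quotient $Q\cong\Z_p$ in which $H\cap\cG$ has non-trivial image.
\item[(c)] $\cG=G$ and {\rm(Van)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\cG$ in $\Gamma$ is open. So $\Ind$ takes modules that are finitely generated over $\cO[[H\cap\cG]]$ to modules that are finitely generated over $\cO[[H]]$. In particular $\Ind L\in\MHG$.

Let $Q\cong\Z_p$ be a quotient of $\cG$, with generator $\gamma$. With diagonal actions, the sequence
\[
0\to L\otimes\cO[[Q]]\xrightarrow{\,1\otimes(\gamma-1)\,}L\otimes\cO[[Q]]\to L\to0
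\]
is exact. Hence $[\Ind L]=0$ as soon as $\Ind(L\otimes\cO[[Q]])$ lies in $\MHG$. In case (a), take for $Q$ the image of $\cG$ in $\Gamma$; the module is then finitely generated and killed by a power of $p$. In case (b), $L\otimes\cO[[Q]]$ is finitely generated over $\cO[[H\cap\cG]]$.

By (a), isogenous modules give the same class. This proves the statement about composition factors, and lets us assume in (c) that $L$ is free over $\cO$. Then $L\otimes(-)$ is an exact functor on $\MHG$ that takes $\cO$ to $L$.
\end{proof}

For a discrete $D_v$-module $N$, let $\cH_v^i(N)$ be the discrete $G$-module coinduced from the $G_v$-module $H^i(D_w,N)$. Let $\cH_v^\ur(N)\subset\cH^1_v(N)$ be coinduced from $H^1(D_w/I_w,N^{I_w})$. Pontryagin duality turns coinduction into $\Ind$.

\begin{lemma}\label{lem:local}
The duals of $\cH^0_v(A_v^-)$ and $\cH^\ur_v(A_v^-)$ lie in $\MHG$. So does the dual of $\cH^1_v(A)$ for $v\nmid p$. Moreover:
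\begin{enumerate}
\item[(a)] If $v\mid p$, then $\cl{\cH^0_v(A_v^-)}=\cl{\cH^\ur_v(A_v^-)}$.
\item[(b)] If $v\nmid p$, then $\cH_v^\ur(A)=0$. If $v\in P$, then $D_w$ has order prime to $p$, and so $\cH^1_v(A)=\cH^1_v(B)=0$.
\item[(c)] If $v\nmid p$ and $v\notin P$, then $\cl{\cH^1_v(B)}^\iota=\cl{\cH^0_v(A)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=D_w/I_w$. Since $I_w=D_w\cap I_v$ and $D_v/I_v\cong\widehat\Z$, the group $Z$ is procyclic, and it is central in $D_v/I_w$. The computations below show that the local groups in question are cofinitely generated over $\cO$. So the first two assertions follow from Lemma \ref{lem:zero}.

(a) Suppose first that the pro-$p$ part of $Z$ is non-trivial, and let $z$ generate $Z$. The two local groups are then the kernel and the cokernel of $z-1$ on $(A_v^-)^{I_w}$. This endomorphism commutes with $D_v$. After dualizing and inverting $p$, its kernel and cokernel therefore have the same composition factors, and Lemma \ref{lem:zero} applies.

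Suppose now that $Z$ has order prime to $p$. Then $\cH^\ur_v(A_v^-)=0$, and $K_{\infty,w}$ contains the unramified $\Z_p$-extension of $K_v$. The group $H\cap G_v$ acts non-trivially on this extension, because the cyclotomic $\Z_p$-extension of $K_v$ is ramified. So $\cl{\cH_v^0(A_v^-)}=0$ by Lemma \ref{lem:zero}(b).

(b) For $v\nmid p$, the completion of $K_\cyc$ is the unramified $\Z_p$-extension of $K_v$. So $Z$ has order prime to $p$. A pro-$p$ Sylow subgroup of $I_v$ is isomorphic to $\Z_p$. If $v\in P$, it has infinite image in $G$, so it meets $I_w$ trivially. Then $I_w$ also has order prime to $p$.

(c) Now $I_w$ is open in $I_v$, so $H^1(I_w,B)=B(-1)_{I_w}$. As $Z$ has order prime to $p$, we get $H^1(D_w,B)=B(-1)_{D_w}$. The dual of this group is the lattice $L=T^{D_w}$. The group $G_v$ has dimension one, and its adjoint action is trivial because its Lie algebra is that of $\Gamma$. By (F2) and (F3), $[\Ind L]^\iota=[\Ind L^*]$. Finally, $L^*$ is isogenous to $(A^{D_w})^\vee$.
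\end{proof}

\section{Extension groups of Selmer complexes}\label{s3}

Let $N$ be a discrete $\cO[\Gal(K_\Sigma/K)]$-module. A system $F$ of local conditions on $N$ is a choice of a $D_v$-submodule $F_vN$ for each $v\in\Sigma$. Using continuous cochains, put
\[
C_F(N)=\operatorname{Cone}\Bigl(C^\bullet(K_\Sigma/K,N)\to\bigoplus_{v\in\Sigma}C^\bullet(D_v,N/F_vN)\Bigr)[-1].
\]
Write $H^i_F(N)$ for its cohomology. Define $\widehat H^i_F(N)$ in the same way, adding to the direct sum the complete Tate cochain complexes of $N$ at the real places. If $p$ is odd or $K$ is totally imaginary, then $\widehat H^i_F=H^i_F$, and all hats below may be ignored.

The only global input for Theorem \ref{thm:main} is the following statement about finite modules over the fixed field $K$.

\begin{theorem}[Poitou--Tate duality; {\cite[\S\S6.3, 6.7, 6.9]{nek}}]\label{thm:PT}
Let $N$ be finite, and let $F^\perp$ be the system of annihilators on $N^\vee(1)$. The groups $H^i_F(N)$ are finite, and cup product gives isomorphisms
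\[
H^i_F(N)\cong\widehat H^{3-i}_{F^\perp}(N^\vee(1))^\vee\qquad(i\in\Z),
\]
functorial in $(N,F)$.
\end{theorem}

When $F_vN=N$ for all $v$, this is the usual duality between cohomology and compactly supported cohomology. The general case follows from it by local duality and the five lemma.

Now let $F$ be a system of saturated $D_v$-submodules $F_vT\subset T$. It induces a system on $M\otimes T$ for any discrete Galois module $M$. View $\La^\vee$ as the continuous functions $G\to\cK/\cO$. The Galois group acts on it by left translation, and $\La$ acts by right translation. We define $\La$-modules
\[
S^j_F(A)=H^j_F(\La^\vee\otimes T),\qquad Y_j^F(A)=S^j_F(A)^\vee,
\]
and likewise with hats, and for $B$ and $T'$. Shapiro's lemma gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to S^j_F(A)\to H^j(K_\Sigma/K_\infty,A)\to\bigoplus_v\cH^j_v(A/F_vA)\to S^{j+1}_F(A)\to\cdots.
\end{equation}

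\begin{proposition}\label{prop:ss}
Let $F$ be a system of saturated local conditions on $T'$, and let $F^\perp$ be the system of annihilators on $T$. The $\La$-modules $Y_j^F(B)$ are finitely generated, and there is a first quadrant spectral sequence of $\La$-modules
\[
E_2^{i,j}=a^i\bigl(Y^F_j(B)\bigr)\Longrightarrow\widehat Y^{F^\perp}_{3-i-j}(A).
\]
\end{proposition}

\begin{proof}
Put $C=C_F(\La^\vee\otimes T')$ and $Y_j=Y_j^F(B)=H_j(C^\vee)$. Let $M$ be a finite $\La$-module, viewed also as a Galois module. Evaluation at $1\in G$ gives an isomorphism of Galois modules $\Hom_\La(M^\vee,\La^\vee)\cong M$. Hence
\[
\Hom_{\La,\mathrm{cont}}(C^\vee,M)=\Hom_\La(M^\vee,C)=C_F(M\otimes T').
\]
The last expression is exact in $M$. So the terms of $C$ are injective discrete modules, and those of $C^\vee$ are projective compact modules. The universal coefficient spectral sequence in the category of compact modules, combined with Theorem \ref{thm:PT}, gives
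\begin{equation}\label{eq:finite}
\Ext^i_\La(Y_j,M)\Longrightarrow H^{i+j}_F(M\otimes T')\cong\widehat H^{3-i-j}_{F^\perp}(M^\vee\otimes T)^\vee .
\end{equation}
This is functorial in $M$.

Suppose that $Y_k$ is finitely generated for all $k<j$. Then the rows of \eqref{eq:finite} below the $j$-th consist of finite groups. The abutment is finite too, so $\Hom_{\La,\mathrm{cont}}(Y_j,M)$ is finite. Take $M=\La/\mathrm{rad}\,\La$. Nakayama's lemma shows that $Y_j$ is finitely generated. By induction this holds for all $j$, and all terms of \eqref{eq:finite} are finite.

Now take $M=(\cO/p^n)[G/U]$ with $U$ open and normal, and pass to the inverse limit, which is exact on finite groups. A resolution of $Y_j$ by finitely generated free modules shows that the initial terms tend to $\Ext^i_\La(Y_j,\La)$. Since $\varinjlim M^\vee=\La^\vee$, the abutment tends to $\widehat Y^{F^\perp}_{3-i-j}(A)$. Right multiplication by $g$ on $M$ is dual to the action of $g$ on $\La^\vee$, so it induces the action of $g^{-1}$ on the abutment. This agrees with the definition of $a^i$.
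\end{proof}

\section{Proof of the algebraic functional equation (Theorem \ref{thm:main})}\label{s4}

If (Van) holds, call a $\La$-module \emph{small} when it is finitely generated over $\cO$. Otherwise call it small when it is finite. A discrete module is small if its dual is. By hypothesis, $A^{G_{K_\infty}}$ and $B^{G_{K_\infty}}$ are small. Small modules are closed under subquotients and extensions, and they have class zero by Lemma \ref{lem:zero}. By (F3) they are also preserved by each $a^i$. Here we use that a finite module is killed by a power of $p$ and is a quotient of some $\cO[G/U]^r$.

We use two systems of local conditions, on $T$ and likewise on $T'$. Both equal $F_v^+$ at $v\mid p$. At $v\nmid p$, the system $\str$ is zero and the system $\rel$ is the whole lattice. Thus $\str^\perp=\rel$ and $\rel^\perp=\str$.

\begin{proof}[Proof of Theorem \ref{thm:main} when $p$ is odd or $K$ is totally imaginary]
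Consider the localization map
\[
\lambda:H^1(K_\Sigma/K_\infty,A)\to\bigoplus_v\cH^1_v(A_v^-),
\]
and the two submodules $W_p=\bigoplus_{v\mid p}\cH^\ur_v(A_v^-)$ and $W'=\bigoplus_{v\nmid p}\cH^1_v(A)$ of its target. Lemma \ref{lem:local}(b) gives $\Sel_A(K_\infty)=\lambda^{-1}(W_p)$. For $W=W_p$ and for $W=W'$ there is an exact sequence
\begin{equation}\label{eq:a}
0\to\Ker\lambda\to\lambda^{-1}(W)\to W\to\Coker\lambda .
\end{equation}
From \eqref{eq:les} we get injections $S^0_F(A)\hookrightarrow A^{G_{K_\infty}}$ and $\Coker\lambda\hookrightarrow S^2_\str(A)$, and exact sequences
\begin{gather}
A^{G_{K_\infty}}\to\bigoplus_{v}\cH^0_v(A_v^-)\to S^1_\str(A)\to\Ker\lambda\to0,\label{eq:b}\\
A^{G_{K_\infty}}\to\bigoplus_{v\mid p}\cH^0_v(A_v^-)\to S^1_\rel(A)\to\lambda^{-1}(W')\to0.\label{eq:c}
\end{gather}
All of this applies to $B$ as well. In Step 1, $Y_j$ stands for any of the four modules $Y^F_j(A)$, $Y^F_j(B)$ with $F\in\{\str,\rel\}$.

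\smallskip\noindent[Step 1: only $Y_1$ matters.]
The module $Y_0$ is small. Since $\Ker\lambda$ is contained in the Selmer group, \eqref{eq:a}--\eqref{eq:c} and Lemma \ref{lem:local} show that $Y_1\in\MHG$. Hence $a^0(Y_0)=a^0(Y_1)=0$. In total degree at most $1$, the only term of the spectral sequence of Proposition \ref{prop:ss} that can be non-zero is therefore $a^1(Y_0)$, which is small. Looking at the abutment, we find that $Y_2$ is small and that $Y_j=0$ for $j\ge3$. In particular $\Coker\lambda$ is small.

\smallskip\noindent[Step 2: the Euler characteristic.]
Apply Proposition \ref{prop:ss} with $F=\rel$. There are finitely many non-zero terms, and they all lie in $\MHG$. Every row except $j=1$ is small, and the abutment is small except in total degree $2$. Equating the alternating sums and using \eqref{eq:iota}, we obtain
\begin{equation}\label{eq:euler}
[Y_1^\str(A)]=[Y_1^\rel(B)]^\iota .
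\end{equation}

\smallskip\noindent[Step 3: return to the Selmer groups.]
By \eqref{eq:a} and Lemma \ref{lem:local}(a),
\[
[X_A]=\cl{\Ker\lambda}+\cl{W_p}=\cl{\Ker\lambda}+\sum_{v\mid p}\cl{\cH^0_v(A_v^-)}.
\]
Combine this with \eqref{eq:b}. Combine the same formula for $B$ with \eqref{eq:c} and \eqref{eq:a}. The results are
\begin{equation}\label{eq:classes}
[Y^\str_1(A)]=[X_A]+\sum_{v\nmid p}\cl{\cH^0_v(A)},\qquad
[Y^\rel_1(B)]=[X_B]+\sum_{v\nmid p}\cl{\cH^1_v(B)}.
\end{equation}
Substitute these into \eqref{eq:euler}. The terms with $v\notin P$ cancel by Lemma \ref{lem:local}(c). For $v\in P$ we have $\cH^1_v(B)=0$, and the terms $\cl{\cH^0_v(A)}$ add up to $[\cE]$. Hence $[X_A]+[\cE]=[X_B^\iota]$.
\end{proof}

\begin{proof}[The real places when $p=2$]
Real places split completely in $K_\infty$, by (K). Put $R_j(A)=\bigoplus_{v\text{ real}}\La\otimes\widehat H^j(K_v,A)^\vee$, using Tate cohomology. For $A$ and for $B$ there are exact sequences
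\[
\cdots\to R_j\to Y_j\to\widehat Y_j\to R_{j-1}\to Y_{j-1}\to\cdots.
\]
Step 1 now shows that $\widehat Y_j$ is small for $j\ge2$. The module $\Coker\lambda$ is a subquotient of $\widehat S^2_\str$, so it is still small, and \eqref{eq:classes} still holds. Up to small modules, the sequences above identify $Y_j(B)$ with $R_j(B)$, and $\widehat Y_{2-j}(A)$ with $R_{1-j}(A)$, for $j\ge2$. They also give
\[
[\widehat Y_1^\str(A)]-[Y_1^\str(A)]=[R_0(A)]-[R_1(A)]=-t(V)\,[\La/2\La].
\]
The last equality is the computation of the Herbrand quotient of $A$ under each $c_v$.

In Step 2, the only new initial terms that can fail to be small are the $E_2^{1,j}$ with $j\ge2$, of class $[R_j(B)]$. By local duality $\widehat H^j(K_v,B)$ is dual to $\widehat H^{2-j}(K_v,T)\cong\widehat H^{1-j}(K_v,A)$. So $E_2^{1,j}$ has the same class as the abutment $\widehat Y^\str_{2-j}(A)$ in its own total degree $j+1$.

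Take the alternating sums over total degrees at most $n$, where $n$ exceeds the global dimension of $\La$. They are still equal, because in degree $n+1$ every term is small except $E^{1,n}$, which receives no differential. The new terms cancel, and we get $[\widehat Y_1^\str(A)]=[Y_1^\rel(B)]^\iota$. Step 3 then gives the theorem.
\end{proof}

\section{Comparison of the error terms (Theorem \ref{thm:compare})}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
[Computation of $E_1$.]
Let $u\mid v\in P$. Lemma \ref{lem:local}(b) gives
\[
E_{U,u}=H^1(I_u,B)^{D_u}=H^1(D_u,B)/H^1_\ur(D_u,B).
\]
By local duality this group is dual to $H^1_\ur(D_u,T)=H^1(D_u/I_u,T^{I_u})$, and corestriction is dual to restriction. Thus $E_1$ is the group of $\cO$-linear maps from $\varinjlim_U\bigoplus_uH^1_\ur(D_u,T)$ to $\cK/\cO$.

The rank of $H^1_\ur(D_u,T)$ is $\dim V^{D_u}$, and restriction is injective after inverting $p$. If some $V^{D_u}$ were non-zero, the direct limit would have a non-zero torsion-free quotient. Then $E_1$ would have a non-zero divisible subgroup. So $V^{D_u}=0$ for all $U$ and $u$. The connecting map therefore identifies $H^1_\ur(D_u,T)$ with the subgroup $(V^{I_u}/T^{I_u})^{D_u}$ of $A$, and restriction becomes inclusion.

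Let $V_v^0\subset V^{D_w}$ be the subspace of vectors fixed by an open subgroup of $I_v$, and let $A_v^0$ be its image in $A$. The space $V^{I_u}$ is independent of $U$ when $U$ is small, and $D_w$ has order prime to $p$. So the union of the groups $(V^{I_u}/T^{I_u})^{D_u}$, for $u$ below $w$, is $A_v^0$. We obtain an exact sequence
\begin{equation}\label{eq:diff}
0\to\bigoplus_{v\in P}\Ind L_v\to\cE\to E_1\to0,\qquad L_v=(A^{D_w}/A_v^0)^\vee .
\end{equation}
Here $L_v$ is free over $\cO$, of rank $r_v=\dim V^{D_w}/V_v^0$. Condition (i) says that all $r_v$ are zero. By Theorem \ref{thm:main}, equation \eqref{eq:JO} is equivalent to
\begin{equation}\label{eq:obs}
\sum_{v\in P}[\Ind L_v]=t(V)\,[\La/2\La].
\end{equation}
So (i) and (ii) imply \eqref{eq:JO}.

\smallskip\noindent[The converse.]
Let $U\subset G$ be an open normal pro-$p$ subgroup, and put $H'=H\cap U$. Take $U$ so small that, for every $v\in P$, the group $H'\cap G_v$ lies in the image of $I_v$ and acts unipotently on $L_v$. This is possible by Grothendieck's monodromy theorem. Then $H'\cap G_v\cong\Z_p(1)$. The group $U/H'\cong\Z_p$ is central in $G/H'$. Choose $\gamma\neq1$ in it, lying in the image of $U\cap G_v$ for all $v\in P$.

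For $M\in\MHG$, the groups $H_i(H',M)$ are finitely generated torsion $\cO[[U/H']]$-modules \cite[Lemma 3.1]{cfksv}. We therefore have two additive functions
\[
\tau(M)=\sum_i(-1)^i\log\det\bigl(\gamma\mid H_i(H',M)\otimes\cK\bigr),\qquad
\mu(M)=\sum_i(-1)^i\mu\bigl(H_i(H',M)\bigr).
\]
Filter $L_v$ so that the graded pieces are $G_v$-lattices $L$ on which $H'\cap G_v$ acts trivially. Put $m_v=[G:H'G_v]$. By Shapiro's lemma, the homology of $\Ind L$ consists of $m_v$ copies of $L$ in degree $0$ and $m_v$ copies of $L(1)$ in degree $1$. Hence $\tau(\Ind L_v)=-m_vr_v\log\chi(\gamma)$, and $\log\chi(\gamma)\ne0$. Since $\tau(\La/2\La)=0$, equation \eqref{eq:obs} forces (i). It then forces (ii), because $\mu(\La/2\La)>0$ when $p=2$.
\end{proof}

\begin{example}\label{ex:tate}
Let $p$ be odd, let $\mu_p\subset K_\infty$, and let $T$ be the Tate module of an elliptic curve. For $v\in P$, the group $D_w$ acts on $T$ with determinant one, through a group of order prime to $p$. So $A^{D_w}$ is $0$ or $A$, and the $v$-part of $\cE$ is $0$ or $\Ind T(-1)$. This is the error term of \cite{z1,z2,bz}.

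Suppose that the reduction at $v$ is split multiplicative. Then the $v$-part of \eqref{eq:diff} is induced from
\[
0\to\Z_p\to T(-1)\to\Z_p(-1)\to0 .
\]
One can also see directly that $E_{U,u}=(\Q_p/\Z_p(-1))^{D_u}$ is cyclic, so that its limit cannot be $T(-1)$. The missing $\Z_p$ is the limit of the Tamagawa groups $H^1_\ur(D_u,B)$, which is discarded in \cite[\S3 and Lemma 5.1]{jo}.
\end{example}

\appendix
\section{An example in which the two error terms differ}\label{app}

Let $\mathrm{res}_{\rho,U}:\Sel_{B\otimes\rho}(K_U)\to\Sel_{B\otimes\rho}(K_\infty)^U$ be the restriction map, for a character $\rho:\Gamma\to\Z_p^\times$. The hypotheses of \cite[Theorem 0.3]{jo} hold if $X_A,X_B\in\MHG$ and the following are satisfied.
\begin{enumerate}
\item[(Pan)] $V$ is Hodge--Tate, with weights $\ge1$ on $F_v^+V$ and $\le0$ on $V/F_v^+V$.
\item[(1)] Every $\mathrm{res}_{\rho,U}$ has finite kernel and cokernel.
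\item[(2)] $\mathrm{res}_{1,U}$ is injective, and localization identifies its cokernel with $\bigoplus_uE_{U,u}$. The analogues of $E_{U,u}$ for $B/F_v^+B$ at $u\mid p$ vanish.
\item[(3)] $A$, $A^*$ and $B$ have no $G_{K_\infty}$-invariants, and $H_n(H\cap U,X_B)=0$ for all $U$ and all $n\ge1$.
\item[(4)] For $v\mid p$, no subquotient of $A$, $A^*$ or $B$ has $D_w$-invariants, and $H^1_f(K_v,V)=H^1_g(K_v,V)$.
\end{enumerate}

\begin{proposition}
There is an example with $p=3$ that has all these properties, and for which \eqref{eq:JO} is false.
\end{proposition}

The representation in the example is geometric, but mixed rather than pure.

\begin{proof}
Let $\cO=\Z_3$ and $K=\Q(\sqrt{-2})$, so that $3=\fp\bar\fp$. Write $\chi=\omega\kappa$, with $\omega$ quadratic and $\kappa$ taking values in $1+3\Z_3$.

\smallskip\noindent[The tower.]
A class in $H^1(\Q,\Q_3(\omega))$ that vanishes at $3$ is zero, by the finiteness of the class group of $\Q(\mu_3)$. By Poitou--Tate duality, the classes in $H^1(\Q,\Q_3(\kappa))$ that are unramified outside $3\cdot73$ therefore map onto $H^1(\Q_{73},\Q_3(1))$. The non-zero classes of this line are ramified. Choose an integral cocycle $c$ with non-zero image. The representation $\left(\begin{smallmatrix}\kappa&c\\0&1\end{smallmatrix}\right)$ cuts out a totally real field $L_\infty$, with group $\Z_3\rtimes\Z_3$, that is infinitely ramified at $73$. Put $K_\infty=KL_\infty$. Then $H\cong\Z_3$, and $P$ consists of the primes above $73$.

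\smallskip\noindent[The representation.]
The curve $E:y^2=x^3+4x^2+2x$ has complex multiplication by $\Z[\sqrt{-2}]$ and good reduction outside $2$. Over $K$ we have $T_3E=\psi\oplus\psi'$, with $\psi$ ramified at $\fp$. Let $\epsilon$ be the quadratic character of $K(\sqrt2)=\Q(\mu_8)$ over $K$, and put $\phi=\epsilon\psi/\psi'$. Let $W$ be the Kummer extension of $\Z_3$ by $\Z_3(1)$ attached to $73$. We take
\[
T=W\otimes\phi,\qquad F_\fp^+V=V,\qquad F_{\bar\fp}^+V=0,
\]
and we let $\Sigma$ consist of the primes above $2\cdot3\cdot73$. The Hodge--Tate weights are $1,2$ at $\fp$ and $-1,0$ at $\bar\fp$, so (Pan) holds. Since $T'\cong W\otimes\phi^{-1}$, complex conjugation exchanges $A$ and $B$. We may check each hypothesis for either of them.

\smallskip\noindent[The primes above $2$ and $3$.]
The constituents of $T/3$ are $\epsilon$ and $\epsilon\omega$. They are non-trivial on the decomposition groups above $2$ and $3$, and they stay so in the pro-$3$ extension $K_\infty$. This gives the vanishing of the invariants in (3) and (4). It also shows that, throughout the tower, the local cohomology above $2$ and the unramified $H^1$ above $3$ vanish for every $A\otimes\rho$.

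The crystalline Frobenius eigenvalues of $V^*(1)$ have the form $\pm3^j(1\pm\sqrt{-2})^{\pm2}$. None of them is $1$, so $H^1_f=H^1_g$ by \cite[\S3]{bk}. This proves (4).

\smallskip\noindent[The primes above $73$.]
Let $v\mid73$. Since $73\equiv1\bmod24$, the group $D_v$ acts on $T$ through a pro-$3$ group, and so $V^{D_w}=V$. Inertia has infinite image on $W$. Thus condition (i) of Theorem \ref{thm:compare} fails.

We have $73=\pi\bar\pi$ with $\pi=1+6\sqrt{-2}$. Hence $\phi(\mathrm{Frob}_v)=(\pi/\bar\pi)^{\pm1}$ is $1$ modulo $3$ but not modulo $9$. On the other hand, $\chi$ and every $\rho=\kappa^s$ take values in $1+9\Z_3$ on $\mathrm{Frob}_v$. So no Frobenius eigenvalue of $V\otimes\rho$ or of its Tate dual is a root of unity. It follows that $H^1(D_u,A\otimes\rho)$ is finite for all $U$ and all $u\mid73$.

\smallskip\noindent[Finite generation.]
For $K\subset L\subset K_\infty$, let $S(L,N)$ be the group of classes in $H^1(K_\Sigma/L,N)$ that vanish above $\bar\fp$. On subquotients of $A\otimes\rho$ the functor $S(L,-)$ is left exact, and $S(L,N)=S(K_\infty,N)^{G_L}$, by the vanishing of invariants. Moreover $\Sel_{A\otimes\rho}(K_\infty)=S(K_\infty,A\otimes\rho)$.

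By Nakayama's lemma, $X_A$ is finitely generated over $\Z_3[[H]]$ if $S(K_\cyc,\F_3(\theta))$ is finite for $\theta=\epsilon$ and $\theta=\epsilon\omega$. The classes unramified above $73$ form a subgroup $S_0$ of finite index. By descent along $\Gamma$, it suffices to prove that $S_0(K,\F_3(\theta))=0$.

For $\theta=\epsilon$ we use class field theory. The field $\Q(\mu_8)$ has class number one. At either prime above $3$, the $\epsilon$-part of its local units modulo cubes has order $3$. It is generated by the global unit $1+\sqrt2$, since $(1+\sqrt2)^8=577+408\sqrt2\not\equiv1\bmod9$. So the group vanishes, and it still vanishes when $\fp$ and $\bar\fp$ are exchanged. The latter group is the dual Selmer group of $S_0(K,\F_3(\epsilon\omega))$. The two have the same order by the Greenberg--Wiles formula \cite[(8.7.9)]{nsw}, in which $\fp$ contributes $3$ and the complex place contributes $1/3$. Hence $X_A,X_B\in\MHG$.

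\smallskip\noindent[Hypotheses (1) and (2).]
The local kernels above $3$ vanish by inflation--restriction. The group $\Sel_{A\otimes\rho}(K_U)$ is the kernel of
\[
\Sel_{A\otimes\rho}(K_\infty)^U=S(K_U,A\otimes\rho)\to\bigoplus_{u\mid73}H^1(I_u,A\otimes\rho)^{D_u}.
\]
The target is finite, which gives (1). For (2) we need this map to be onto when $\rho=1$. By Poitou--Tate duality and complex conjugation, it suffices that $S(K_U,T)=0$. This group is torsion-free. So it is enough to show that $S(K_U,\Q_3(\phi))$ and $S(K_U,\Q_3(\phi\chi))$ vanish. They have the same dimension, again by the Greenberg--Wiles formula and complex conjugation.

The first is the Bloch--Kato group $H^1_f(K_U,\Q_3(\phi))$. Indeed, the local $H^1_f$ is all of $H^1$ above $\fp$ and is zero above $\bar\fp$, and $H^1$ vanishes above $2$ and $73$. Let $F$ be the maximal totally real subfield of $K_U(\sqrt2)$. By restriction and Shapiro's lemma, this group embeds in $H^1_f(F,\operatorname{ad}V_3E)$. Newton and Thorne \cite[Theorem 5.5]{nt} prove that $H^1_f(F,\operatorname{ad}V_pE)=0$ whenever $F$ is totally real and the CM field of $E$ is not contained in $F(\mu_{p^\infty})$. This applies here, since $F(\mu_{3^\infty})$ is a union of extensions of $\Q(\sqrt2,\sqrt{-3})$ of odd degree.

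\smallskip\noindent[Hypothesis (3).]
In the notation of Section \ref{s4}, every $Y_0$ is zero. So Step 1 gives $Y_j=0$ for $j\ne1$, and \eqref{eq:c} gives $Y_1^\rel(B)=X_B$. By Proposition \ref{prop:ss}, $a^i(X_B)=0$ for $i\ge2$. Thus $X_B$ has a projective resolution of length one.

Since $\dim G=2$, (F3) gives $a^0(L)=a^1(L)=0$ for every $\La$-module $L$ that is finitely generated over $\Z_3$. Hence $\Hom_\La(L,X_B)=0$ for such $L$. The submodule $X_B^{H\cap U}\cong H_1(H\cap U,X_B)$ is of this kind, so it is zero. The higher homology vanishes because $H\cong\Z_3$.

All the hypotheses hold, and \eqref{eq:JO} fails by Theorem \ref{thm:compare}.
\end{proof}

\end{document}
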